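\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Massively Parallel Single-Linkage Clustering\\
Under $\ell_p$-Distances via Medians and Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Yaroslavtsev and Vadapalli that
$(1+\eta)$-approximate Single-Linkage Clustering of $n$ vectors of fixed
dimension under $\ell_1$, $\ell_2$ and $\ell_\infty$ can be computed in
$O(\log n)$ rounds of massively parallel computation (MPC) with near-linear
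total space. The proof uses binary search and the triangle inequality. It needs
no spatial partition, distance scales or nearest-neighbor search, and it applies
to arbitrary real inputs. Under $\ell_1$, $\ell_\infty$ and Hamming distance the
same argument gives an optimal clustering.
\end{abstract}

\section{Introduction}

\subsection{Single-linkage clustering}

Let $V$ be a list of $n$ vectors in $\R^d$, possibly with repetitions. The
\emph{value} of a partition of $V$ is the least $\ell_p$-distance between two
vectors lying in different parts. For $2\le k\le n$, the $k$-Single-Linkage
Clustering problem ($k$-SLC) asks for a partition into $k$ nonempty clusters of
the largest possible value, denoted $\OPT_k$. A partition is
\emph{$\lambda$-approximate} if its value is at least $\OPT_k/\lambda$.

Deleting the $k-1$ longest edges of a Minimum Spanning Tree (MST) of $V$ gives an
optimal solution, and $\OPT_k$ is the length of the shortest deleted edge. Thus a
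single tree describes the answers for all $k$. The difficulty is to find a
suitable tree without writing down all $\binom n2$ distances.

\subsection{Massively parallel computation}

An MPC algorithm runs on machines with $s=n^\delta$ words of memory each, where
$0<\delta<1$ is an arbitrary constant. A round consists of local computation
followed by an exchange in which no machine sends or receives more than $s$
words. A word can hold a coordinate, and we apply only arithmetic operations and
comparisons to coordinates. The notation $\tilde O$ hides polylogarithmic
factors in $n$. ``With high probability'' means with probability $1-n^{-C}$ for
any desired constant $C$.

\subsection{Our results and previous work}

Yaroslavtsev and Vadapalli~\cite[Theorem 2.1]{YV} showed that for constant $d$
and $\eta$, a $(1+\eta)$-approximate $k$-SLC under $\ell_1$, $\ell_2$ or
$\ell_\infty$ can be found for all $k$ in $O(\log n)$ rounds, on $\tilde O(n/s)$
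machines with $\tilde O(s)$ time per machine per round. We reprove this as
Theorem~\ref{thm:main}. Their hypotheses $\eta\le3$ and
$(\kappa\eta)^{-2d}\le s^{1-2\alpha}$ are not needed. The only parallel algorithm
that we use without proof is sorting.

The original proof builds a sparse graph on $V$ and runs Bor\r{u}vka's algorithm
on it. So does ours, and the simplification is in the sparse graph. In~\cite{YV}
it is the union of $O(\log n)$ outputs of the approximate MST algorithm
of~\cite{ANOY}, which involves randomly shifted hierarchical partitions, the
Solve-and-Sketch framework and approximate nearest-neighbor search.

Any sparse $(1+\eta)$-spanner that can be built in MPC could be used instead.
One can be obtained from a well-separated pair decomposition, which
Callahan~\cite{Cal} computes on a PRAM and Oh and Shin~\cite{OS} compute in
$O(1)$ MPC rounds. The simplest earlier route that we know is to sort by the
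locality-sensitive orderings of Chan, Har-Peled and Jones~\cite{CHJ}. Proving
that route correct takes a shifting lemma for quadtrees, a splitting of their
levels into classes, a family of orderings of the children of a cell, a bitwise
comparison procedure and an induction on distances. Cone-based
graphs~\cite{Yao} require range searching and a similar induction.
Table~\ref{tbl} summarizes the comparison. The price of our simpler argument is
a larger polylogarithmic factor, which the theorem permits.

\begin{table}[ht]
\caption{Sparse graphs that yield the theorem, for constant $d$ and $\eta$.}
\label{tbl}
\centering\small
\begin{tabular}{lll}
\toprule
Source & Main tools & Edges\\
\midrule
\cite{YV,ANOY} & random partitions, sketches, nearest neighbors & $O(n\log n)$\\
\cite{Cal,OS} & split tree or compressed quadtree, separated pairs & $O(n)$\\
\cite{CHJ} & shifted quadtrees, child orderings, bit operations & $O(n)$\\
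This paper & binary search in $O(1)$ coordinate systems & $O(n\log^d n)$\\
\bottomrule
\end{tabular}
\end{table}

When coordinates are polynomially bounded integers, one can also use one grid
per distance scale, in the spirit of Vaidya~\cite{Vai}. For such inputs and
$\delta$ close to $1$, Gan, Wirth and Zhang~\cite{GWZ} obtain an edge-wise
approximate Euclidean MST in $O(1)$ rounds. Rounding the input to such a grid is
not harmless for $k$-SLC, since $\OPT_k$ may be an arbitrarily small fraction of
the diameter.

\subsection{Our techniques}

We give each input point a few auxiliary points, called \emph{hubs}, so that any
two input points share a hub lying almost on a shortest path between them. On a
line, the hubs of a point are the medians that binary search visits on the way
to it. Under $\ell_1$ we combine these medians coordinate by coordinate. Other
norms are handled by doing the same in a constant number of bases. Finally, the
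points that share a hub are joined by a star centered at the one nearest to the
hub. One application of the triangle inequality shows that these stars suffice.

The ingredients are known. Hub labelings are due to Cohen, Halperin, Kaplan and
Zwick~\cite{CHKZ}. Medians give two-hop paths on a line~\cite{AS}, and their
products were used for low-dimensional posets by Berman et al.~\cite{BBGRWY}; see
also~\cite{GKKS} for Manhattan networks. Reducing geometric MST to finitely many
directions goes back to Yao~\cite{Yao}, and Gabow, Bentley and Tarjan~\cite{GBT}
compute exact $\ell_1$ and $\ell_\infty$ trees sequentially by orthogonal range
searching. Stars on hash buckets appear in~\cite{HIS} and, for single-linkage
clustering, in~\cite{Stars}, with one construction per scale. Centering a star at
the point nearest to a separator is a folklore device for the MST of a tree
metric. Our contribution is to combine these ideas into a short proof.

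\section{Algorithms}\label{sec:alg}

\subsection{Hub-based algorithm}

\begin{theorem}\label{thm:main}
Fix constants $d\ge1$ and $\eta>0$, and let $p\in\{1,2,\infty\}$. There is an
$O(\log n)$-round MPC algorithm that, given any $n$ vectors in $\R^d$, outputs
with high probability a spanning tree with the following property: for every
$k$, deleting its $k-1$ longest edges leaves a $(1+\eta)$-approximate $k$-SLC
under $\ell_p$. The algorithm uses $O(n\log^d n/s)$ machines and $\tilde O(s)$
time per machine in each round.
\end{theorem}

The theorem is proved by Algorithm~\ref{alg:main}. We analyze its approximation
here and its cost in Section~\ref{sec:impl}. Write $\|\cdot\|$ for
$\|\cdot\|_p$ and put $L=\lfloor\log_2 n\rfloor+1$.

\begin{definition}[Pivots]
In a sorted list of $n$ numbers, consider binary search for position $r$: probe
the middle position, stop if it is $r$, and otherwise recurse on the side that
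contains $r$. The at most $L$ numbers at the probed positions are the
\emph{pivots} of the $r$-th entry.
\end{definition}

\begin{algorithm}[ht]
\SetKwInOut{Input}{input}
\SetKwInOut{Output}{output}
\caption{Hub-based Single-Linkage Clustering}\label{alg:main}
\Input{Vectors $V$; the family of bases $\B$ from Lemma~\ref{lem:bases}}
\Output{A spanning tree $T$ of $V$}
For each $B\in\B$ and $j\in[d]$, sort $V$ by the $j$-th coordinate in the basis
$B$. Let $P_{B,j}(x)$ be the set of pivots of $x$ in this list.\label{st:sort}\\
For each $x\in V$, let $H(x)$ consist of all points $\sum_j t_jb_j$ with
$B=(b_1,\dots,b_d)\in\B$ and $t_j\in P_{B,j}(x)$ for all $j$.\label{st:hubs}\\
For each hub $h\in\bigcup_x H(x)$, let $c(h)$ be a point nearest to $h$ among
the $x\in V$ with $h\in H(x)$.\label{st:center}\\
Let $G$ be the graph that joins each $x\in V$ to $c(h)$ for all $h\in H(x)$,
with distances as weights and loops omitted.\label{st:graph}\\
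Output an MST $T$ of $G$.\label{st:mst}
\end{algorithm}

For a basis $B=(b_1,\dots,b_d)$ of $\R^d$ and a vector $z=\sum_j\zeta_jb_j$,
define
\[
\|z\|_B=\sum_j|\zeta_j|\,\|b_j\|.
\]
This is a weighted $\ell_1$-norm in the coordinates of $B$, and
$\|z\|\le\|z\|_B$ by the triangle inequality. The reverse inequality almost holds
for one of a few bases.

\begin{lemma}\label{lem:bases}
There is an explicit family $\B$ of $O(1)$ bases such that every $z\in\R^d$
satisfies $\|z\|_B\le(1+\eta)\|z\|$ for some $B\in\B$.
\end{lemma}

\begin{proof}
Let $K=\lceil d/\eta\rceil$. For each $i\in[d]$ and each
$u\in\{-K,\dots,K\}^d$ with $u_i=K$, put into $\B$ the standard basis with $e_i$
replaced by $u$.

Given $z\ne0$, multiply it by a nonzero scalar so that $z_i=K=\|z\|_\infty$ for
some $i$. Round $z$ to a nearest integer vector $u$ and let $w=z-u$. Then
$z=u+\sum_{j\ne i}w_je_j$ with $|w_j|\le1/2$. For the basis $B$ given by $i$ and
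$u$,
\[
\|z\|_B=\|u\|+\|w\|_1\le\|z\|+2\|w\|_1\le\|z\|+d\le(1+\eta)\|z\|,
\]
where the last step uses $d\le\eta K\le\eta\|z\|$.
\end{proof}

\begin{definition}[Hub system]
Let $V$ lie in a metric space with distance $\rho$. Finite subsets $H(x)$ of this
space, one for each $x\in V$, form a \emph{$\lambda$-hub system} if any two
points $x,y\in V$ have a common hub $h\in H(x)\cap H(y)$ with
$\rho(x,h)+\rho(h,y)\le\lambda\,\rho(x,y)$.
\end{definition}

\begin{lemma}\label{lem:hubs}
The sets built in Step~\ref{st:hubs} form a $(1+\eta)$-hub system, and each has
at most $|\B|L^d$ elements.
\end{lemma}

\begin{proof}
The size bound is immediate. The binary searches for two positions $r\le r'$
proceed identically until they probe a position in $[r,r']$. Hence any two
entries of a sorted list have a common pivot in the closed interval between them.

Given $x,y\in V$, take $B\in\B$ with $\|x-y\|_B\le(1+\eta)\|x-y\|$. Choosing such
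a pivot in each coordinate gives a hub $h\in H(x)\cap H(y)$ whose every
$B$-coordinate lies between those of $x$ and $y$. Therefore
\[
\|x-h\|+\|h-y\|\le\|x-h\|_B+\|h-y\|_B=\|x-y\|_B\le(1+\eta)\|x-y\|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:stars}
Apply Steps~\ref{st:center}--\ref{st:mst} to any $\lambda$-hub system. Then $G$
is connected, and for every $k$, deleting the $k-1$ longest edges of $T$ leaves a
$\lambda$-approximate $k$-SLC.
\end{lemma}

\begin{proof}
Let $x,y\in V$, let $h$ be their common hub from the definition, and let
$c=c(h)$. Since $c$ is at least as close to $h$ as $y$ is,
\[
\rho(x,c)\le\rho(x,h)+\rho(h,c)\le\rho(x,h)+\rho(h,y)\le\lambda\,\rho(x,y).
\]
By symmetry $\rho(c,y)\le\lambda\,\rho(x,y)$. So $x,c,y$ is a path in $G$, of one
or two edges, each of length at most $\lambda\,\rho(x,y)$. In particular $G$ is
connected.

Fix $k$ and let $\tau$ be the length of the shortest deleted edge. If $x$ and $y$
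lie in different clusters, then so do the ends of some edge $e$ of the path
above. The path in $T$ between the ends of $e$ contains a deleted edge, which is
no longer than $e$ because $T$ is an MST of $G$. Thus
$\tau\le\lambda\,\rho(x,y)$, and the clustering has value at least
$\tau/\lambda$.

On the other hand, the kept edges and the shortest deleted edge form a forest
with $k-1$ components, whose edges have length at most $\tau$. Any partition into
$k$ nonempty parts separates the ends of one of these edges. Hence
$\OPT_k\le\tau$.
\end{proof}

The proof shows that $\OPT_k\le\tau\le\lambda\,\OPT_k$ for all $k$. So the sorted
edge lengths of $T$ approximate those of a true MST term by term, which is the
other guarantee established in~\cite{YV}. If $\lambda=1$, then $T$ is a true MST.

\subsection{Exact MST under $\ell_1$, $\ell_\infty$ and Hamming distance}

This subsection is not needed for Theorem~\ref{thm:main}. Its Hamming case was
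proved in~\cite{YV} by a separate argument.

\begin{theorem}\label{thm:exact}
Under $\ell_1$, $\ell_\infty$ and Hamming distance, an exact MST, and hence an
optimal $k$-SLC for all $k$, can be computed with high probability within the
bounds of Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
We supply a $1$-hub system in each case. The implementation in
Section~\ref{sec:impl} then applies.

Under $\ell_1$, the standard basis alone satisfies Lemma~\ref{lem:bases} with
$\eta=0$.

Under $\ell_\infty$, let $\B$ consist of all bases contained in $\{-1,1\}^d$. A
vector $z$ with $\|z\|_\infty=1$ lies on a facet of the cube $[-1,1]^d$. By
Carath\'eodory's theorem it is a convex combination of affinely independent
vertices of that facet. These are linearly independent, since the hyperplane of
the facet misses the origin. They therefore extend to a basis $B\in\B$, and
$\|z\|_B=1$. Again Lemma~\ref{lem:bases} holds with $\eta=0$.

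Under Hamming distance, add to each coordinate a symbol $*$ at distance $1/2$
from every real number, as in~\cite{Wang}. Each $x$ locally lists as $H(x)$ the
$2^d$ strings obtained by replacing some of its coordinates with $*$. For $x$ and
$y$, use the common hub that has $*$ exactly where they differ.
\end{proof}

\section{Implementation details and performance analysis}\label{sec:impl}

\subsection{Sorting and group minima}

\begin{fact}[\cite{Goo}; see also~\cite{GSZ}]\label{fact:sort}
Any $N=n^{O(1)}$ records of $O(1)$ words can be sorted and given their ranks in
$O(1)$ rounds, on $O(\lceil N/s\rceil)$ machines with $\tilde O(s)$ time per
machine per round.
\end{fact}

A standard consequence is the \emph{group minimum} operation, which has the same
cost: each record has a key and a value, and learns the record of least value
with its key. To perform it, sort by key and then by value, and mark every record
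whose key differs from that of its predecessor. Each record now needs the last
marked record at or before it. This is found by one pass up and one pass down a
tree of degree $\lceil\sqrt s\,\rceil$ and depth $O(1)$ over the machines. A
batch of \emph{lookups} in a distributed table is a special case, in which table
entries have value $0$ and requests have value $1$.

\subsection{Bor\r{u}vka's algorithm}

The following lemma is folklore. For completeness we include the usual
random-mate proof~\cite{Reif}.

\begin{lemma}\label{lem:boruvka}
Given a weighted graph with $n$ vertices and $N=n^{O(1)}$ edges, a minimum
spanning forest and labels of its components can be computed with high
probability in $O(\log n)$ rounds, on $O((N+n)/s)$ machines with $\tilde O(s)$
time per machine per round.
\end{lemma}

\begin{proof}
Break ties between edges by their endpoints. Start with singleton components,
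each labeled by its vertex. In one phase, every component finds its lightest
outgoing edge and flips a fair coin. If it flips tails and that edge leads to a
component that flipped heads, it outputs the edge and adopts the label of that
component. A phase takes $O(1)$ lookups and group minima. By the cut property,
every output edge belongs to the minimum spanning forest.

A component that has an outgoing edge gives up its label with probability $1/4$,
and the other components never change again. After $t$ phases, the expected
number of components with an outgoing edge is therefore at most $n(3/4)^t$. By
Markov's inequality, with high probability there are none after $O(\log n)$
phases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The approximation guarantee follows from Lemmas~\ref{lem:hubs}
and~\ref{lem:stars}. For the cost, use $O(nL^d/s)$ machines and spread the input
evenly, so that each machine has room for $O(L^d)$ records per input point.

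Step~\ref{st:sort} begins with $d|\B|=O(1)$ sorts. The positions that binary
search probes for a point depend only on $n$ and the rank of the point. They can
thus be computed locally, and one batch of lookups fetches all pivots.
Step~\ref{st:hubs} is local and produces $O(nL^d)$ records $(h,x)$.
Step~\ref{st:center} is one group minimum, with key $h$ and value $\|x-h\|$, ties
being broken by the index of $x$. (Under $\ell_2$ we compare squared distances
throughout.) Step~\ref{st:graph} is local and turns each record into at most one
edge. So $G$ is built deterministically in $O(1)$ rounds, and
Lemma~\ref{lem:boruvka} performs Step~\ref{st:mst} in $O(\log n)$ rounds. Every
round takes $\tilde O(s)$ time per machine.

One more sort orders the edges of $T$ by length, which specifies the clusterings
for all $k$ at once. Explicit cluster labels for a given $k$ are obtained by
applying Lemma~\ref{lem:boruvka} to the $n-k$ kept edges.
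\end{proof}

\section{Conclusions}

A hub system of near-linear size is all that massively parallel Single-Linkage
Clustering requires, and in fixed dimension binary search provides one.
Lemma~\ref{lem:stars} holds in every metric space, so the same reduction applies
wherever small hub systems can be built in parallel. Our graph has
$O(n\log^d n)$ edges. It would be interesting to find an equally short argument
that gives $O(n)$ edges on arbitrary real inputs.

\end{document}
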